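\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\CP{\mathbb{CP}}
\def\CK{\mathcal{K}}
\def\ddb{i\partial\bar\partial}
\def\FS{\omega_{FS}}
\def\tr{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Calabi-Yau metrics from networks of polylogarithmic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bihomogeneous network with $O(\log^7(1/\epsilon\delta))$ weights can represent the Ricci flat metric on a quintic threefold to pointwise relative error $\epsilon$, where $\delta$ is the distance to the discriminant locus. No symmetry is assumed, and the bound is uniform as the quintic acquires nodes. In this limit the depth of our networks is optimal to leading order, while the Fubini-Study ansatz needs at least of order $\delta^{-8}$ coefficients. We also discuss the rate of convergence near a conifold point and the number of sample points needed.
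\end{abstract}

\section{Introduction}

Many quantities in a string compactification depend on the Ricci flat metric of a Calabi-Yau manifold, which must in general be found numerically. The standard ansatz, following \citet{Don}, takes the K\"ahler potential to be the logarithm of a polynomial of degree $k$. On a threefold this has of order $k^6$ coefficients. It becomes very expensive near a singular limit, where the metric has structure on short scales and $k$ must be large.

\citet{DLQ} proposed computing the polynomial with a {\bf bihomogeneous network}, a feedforward network with activation $x\to x^2$, so that $d$ layers reach degree $k=2^d$. They obtained mean errors of about $10^{-3}$ on quintics without symmetry, and observed that the error grows as the distance $\delta$ to the discriminant locus decreases. They suggested that networks should be well suited to metrics with many scales, and asked how the attainable accuracy depends on the depth, width and number of weights.

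Here we show that the same architecture reaches any accuracy $\epsilon$, at a cost which is polylogarithmic in both $\epsilon$ and $\delta$. With $L=\log_2(1/\epsilon\delta)$, there is a network with
\[
\text{depth}\le\log_2\frac1\delta+6\log_2L+C,\qquad
\text{width}\le CL^3,\qquad \text{weights}\le CL^7,
\]
whose metric is within a factor $1\pm\epsilon$ of the Ricci flat metric at every point (Theorem~\ref{th:upper}). The constant is uniform on compact sets of quintics with at most nodes, a condition which excludes only a locus of codimension two. If one only asks for mean error $\epsilon$, then $C\log^7(1/\epsilon)$ weights suffice, however small $\delta$ is.

We also prove lower bounds (Theorem~\ref{th:lower}). To come within a factor of two of the Ricci flat metric as $\delta\to0$, the costs are as follows, where $h$ is the matrix of coefficients of the polynomial.
\begin{center}
\begin{tabular}{lll}
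\hline
ansatz & degree $k$ & parameters\\
\hline
all $h\ge0$ (Fubini-Study) & $\ge c\,\delta^{-4/3}$ & $\ge c\,\delta^{-8}$\\
all hermitian $h$ & $\ge c\,\delta^{-1}$ & $\ge c\,\delta^{-6}$\\
bihomogeneous network & $\le C\delta^{-1}\log^6(1/\delta)$ & $\le C\log^7(1/\delta)$\\
\hline
\end{tabular}
\end{center}
The degree bound in the second row applies to networks too, so the leading term in our depth cannot be reduced.

The main difficulty is that the potential is $2^{-d}\log P$, where $P$ is the output. Each extra layer squares the function which $P$ must approximate, so depth cannot be spent freely. We will see that a correction to the potential of size $a$, computed in $n$ layers, uses up a fraction of order $2^na$ of the available degree. Near a node the correction at scale $2^{-j}$ has size $2^{-4j/3}$, and we compute it in about $j$ layers. The construction works because $\sum_j2^{-j/3}$ converges.

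Our results concern which metrics the networks can represent. We report no experiments, and we do not prove that gradient descent finds the weights.

\subsection{Related work}

On a fixed manifold, \citet{Don} showed that the best error at degree $k$ falls faster than any power of $k$, refining \citet{Tian}. For analytic metrics the underlying Bergman kernel expansion holds with exponentially small error \citep{RSV,Del}. These statements are not uniform near a singularity. \citet{HN} found numerically that convergence is exponential on smooth quintics but only polynomial at the conifold point, and \citet{DLQ} suggested the exponent $4$ by a Fourier heuristic.

The closest theoretical work is \citet{Dou}. It defines a metric to have polynomial complexity if networks of width polynomial in $d$ approximate it to within $o(k^{-\nu})$ for some $\nu>0$. It argues conjecturally that general metrics do not, and asks whether Ricci flat metrics might do better. We answer this for quintics in \S\ref{ss:cons}. Among recent numerical works, \citet{DGLPQ} certify a residual of $5\cdot10^{-20}$ on the Fermat quartic surface, and \citet{Wang} compresses the matrix $h\ge0$ into a tensor network whose size is linear in $k$ at fixed bond dimension. We know of no earlier size bound which is uniform near the discriminant.

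Geometric refinement towards a point singularity is the idea behind $hp$ finite elements. It gives networks of polylogarithmic size for weighted analytic functions \citep{MOPS,OS}. Those networks have piecewise polynomial activations, and their normalization is not tied to their depth.

Our geometric input comes from \citet{HS}. For one parameter smoothings, the metric is described by gluing in that paper and in \citet{Ben}. We need all nearby quintics at once, and for this we adapt the method of \citet{CS}.

\section{Complex geometry and bihomogeneous networks}

In this section we set up the problem and describe the basic network operations. The analytic results we quote are stated in Appendix~\ref{app:tools}.

\subsection{Brief review of the problem}

Let $f$ be a quintic in $Z=(Z^0,\dots,Z^4)$ of unit norm, let $M=M_f\subset\CP^4$ be its zero set, and put $\FS=\ddb\log|Z|^2$. Define
\[
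\rho=\frac{|\nabla f|}{|Z|^4},\qquad \delta=\min_M\rho .
\]
Thus $\delta$ is the distance $d_{sing}$ of \citet{DLQ}. If $M$ is smooth, then by \citet{Yau} there is a unique Ricci flat metric
\begin{equation}\label{eq:MA}
\omega_f=\FS+\ddb\varphi,\qquad \omega_f^3=c_f\,\rho^{-2}\FS^3,\qquad \int_M\varphi\,\FS^3=0 .
\end{equation}

A hermitian matrix $h$ defines a polynomial $P=\sum h_{I\bar J}Z^I\bar Z^J$ with $|I|=|J|=k$, which we say has degree $k$. On $M$ these form a space of dimension $h^0(\mathcal O_M(k))^2\asymp k^6$. If $P>0$ on $M$ we set
\[
\omega_P=\frac1k\,\ddb\log P,\qquad \eta=\frac{\omega_P^3}{\omega_f^3}.
\]
The errors MAX, MAPE and MSE are the maximum of $|\eta-1|$, its mean and its mean square. Means and volumes are taken in the normalized measure $\omega_f^3$.

Throughout, $\CK$ is a compact set of quintics whose singularities, if any, are nodes. It is enough to prove each estimate for the smooth $f$ in some neighborhood of a given $f_0\in\CK$. Positive constants $C,c$, and those implied by $\asymp$ or the word ``uniform,'' do not depend on this $f$ or on the accuracy required.

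\subsection{Geometry near a node}

The local model is the quadric $V_t=\{w\in\IC^4:w\cdot w=t\}$, on which $|w|^2\ge|t|$. It has a Ricci flat potential $U_t$, a function of $|w|^2$ \citep{CO}. The volume form $\mu_t=(\ddb U_t)^3$ is a fixed multiple of the squared modulus of the residue form, and so is invariant under $SO(4,\IC)$. We have
\[
U_0=|w|^{4/3},\quad U_{r^2t}(rw)=r^{4/3}U_t(w),\quad |U_t|\le C|w|^{4/3},\quad
\ddb U_t\asymp|w|^{-2/3}\ddb|w|^2 ,
\]
and $U_t\to U_0$ smoothly away from the origin as $t\to0$.

Near each node of $f_0$ there are holomorphic coordinates $w$, depending continuously on $f$, in which $M$ is $V_t$. Each node has its own $t=t(f)$, and $\rho\asymp|w|$ on $M$. We write $K=\log(|Z|^2/|Z^0|^2)+\varphi$ for the local potential in an affine chart containing the node. The following is proved in Appendix~\ref{app:node}.

\begin{proposition}\label{pr:geom}
(i) For smooth $f$ near $f_0$ we have $|\varphi|\le C$ and $\omega_f\ge2\beta\,\FS$, where $\beta$ is a fixed negative power of two. Outside any fixed neighborhood of the nodes, each derivative of $\varphi$ is uniformly bounded.

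(ii) The coordinates $w$ can be chosen with the following property. For each $\gamma>0$ there is $r_1>0$ such that, for all smooth $f$ close enough to $f_0$, some uniformly bounded real affine function $\ell(w)$ satisfies
\[
|\nabla^m(K-\ell-U_t)|\le\gamma\,|w|^{4/3-m}\quad\text{on }V_t\cap\{|w|\le r_1\},\qquad 0\le m\le3 .
\]
Derivatives are measured in the metric induced from $\IC^4$.
\end{proposition}

Together with the scaling of $\mu_t$, this gives
\begin{equation}\label{eq:vol}
\omega_f\asymp\rho^{-2/3}\FS,\qquad \mathrm{vol}\{\rho\le r\}\le Cr^4,\qquad
\mathrm{vol}\{\rho\le r\}\ge cr^4\ \text{ if }\ C\delta\le r\le1 .
\end{equation}

\subsection{Bihomogeneous networks}

A bihomogeneous network of depth $d$ computes
\[
P=W^{(d)}\circ\theta\circ W^{(d-1)}\circ\dots\circ\theta\circ W^{(0)}(ZZ^\dagger).
\]
The input is the hermitian matrix $ZZ^\dagger\in\IR^{25}$, the $W$'s are real linear maps, and $\theta$ squares each component. We count only the squaring layers, so $k=2^d$. We count all entries of the $W$'s as weights, including zeros. Squaring the output adds a layer without changing $\omega_P$.

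It is easier to work with ordinary networks, which have the same activation but allow biases. Their input will be $X=ZZ^\dagger/|Z|^2$, which embeds $\CP^4$ in $\IR^{25}$. Suppose such a network computes $p(X)$ in $n$ layers. Add one unit per layer which repeatedly squares the trace of the input, and multiply the biases by it. The result has no biases, and on input $sX$ it returns $s^{2^n}p(X)$. We call this homogenization. Taking $s=|Z|^2$ gives a bihomogeneous network with
\begin{equation}\label{eq:net}
\omega_P=\FS+2^{-n}\,\ddb\log p(X).
\end{equation}

Since $4xy=(x+y)^2-(x-y)^2$, two units in one layer can multiply two values, or copy one. It follows from Kraft's inequality for binary trees that
\begin{equation}\label{eq:kraft}
\text{factors available at depths }d-b_m\text{ can be multiplied by depth }d\text{ if }\sum_m2^{-b_m}\le1 .
\end{equation}

We need two more operations. The first adapts the evaluation scheme of \citet{PS}.

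\begin{lemma}\label{le:eval}
Let $Q(X)$ be a polynomial of degree at most $D=2^i$, and let $M'$ be any quintic hypersurface. There is a network of depth $i+6$ which agrees with $Q$ on $M'$. Its layer widths are bounded by numbers which depend only on $i$ and the layer, and whose sum is at most $CD^3$.
\end{lemma}

\begin{proof}
Fix a monomial order refining the degree, and consider the standard monomials for the ideal of real polynomials vanishing on $M'$. Those of degree at most $s$ are a basis for the restrictions to $M'$ of polynomials of degree at most $s$. Hence there are at most $Cs^6$ of them, and we may assume that $Q$ involves only standard monomials. Every divisor of a standard monomial is standard. So all standard monomials of degree at most $2^l$ can be evaluated at a given vector in $l$ layers, with at most $C64^{l'}$ units in layer $l'$.

Put $B=2^{\lfloor i/2\rfloor}$, and write each exponent vector in $Q$ as $Ba+a'$ with all entries of $a'$ less than $B$. Both $X^a$ and $X^{a'}$ are standard, of degree at most $32D/B$. If $Y$ is the vector of $B$'th powers of the components of $X$, then
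\[
Q=\sum_aY^a\Big(\sum_{a'}c_{aa'}X^{a'}\Big).
\]
Compute $Y$ in $\lfloor i/2\rfloor$ layers while copying $X$. Evaluate the standard monomials of degree at most $32D/B$ at $X$ and at $Y$ in $\lceil i/2\rceil+5$ more layers. One last layer forms the products. The total number of units is at most $C(D/B)^6\le C'D^3$.
\end{proof}

The second operation magnifies a neighborhood of a point. Take unitary coordinates in which the point is $[1:0:0:0:0]$. Let $A_j=\mathrm{diag}(2^{-j},1,1,1,1)$, and put
\[
X_j=X(A_jZ)=\frac{A_jXA_j}{\tr A_jXA_j}.
\]
This multiplies affine coordinates by $2^j$, and $\|X_j\|_{C^2(\CP^4)}\le C4^j$.

\begin{lemma}\label{le:zoom}
For $j\ge1$ and $i\ge0$, a network of bounded width and depth $j+i+1$ computes $(1-r)X_j$, where $r$ is a function on $\CP^4$ with
\[
|r|\le2e^{-2^i},\qquad\|r\|_{C^2}\le C\,16^{j+i}e^{-2^i}.
\]
\end{lemma}

\begin{proof}
Let $y=X_{00}\in[0,1]$ and $y_0=(1-4^{-j})^{-1}$, so that $\tr A_jXA_j=(y_0-y)/y_0$. Let $T_m$ be the Chebyshev polynomial of degree $m=2^{j+i}$, and set $r=T_m(y)/T_m(y_0)$. Since $y_0\ge\cosh2^{-j}$, we have $T_m(y_0)\ge e^{2^i}/2$. The bounds follow from $|T_m|\le1$, $|T_m'|\le m^2$ and $|T_m''|\le m^4$ on $[0,1]$. The identity $T_{2n}=2T_n^2-1$ gives
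\[
(1-r)X_j=\frac{y_0\,A_jXA_j}{T_m(y_0)}\prod_{l=0}^{j+i-1}2\big(T_{2^l}(y_0)+T_{2^l}(y)\big).
\]
After $l$ layers we can hold $X$, $T_{2^l}(y)$ and the product of the first $l$ factors. A final layer multiplies the full product by $A_jXA_j$.
\end{proof}

\section{Construction}\label{s:con}

Fix $f_0$, an accuracy $\epsilon\le1/2$ and a resolution $\sigma\le1/2$, and put $L=\log_2(1/\epsilon\sigma)$. We first split the potential into a term of bounded degree and one correction for each scale. We then assemble these into a network.

\subsection{General construction}

We need cutoff functions which are almost as easy to approximate as analytic functions. Let $N\ge40$ be an integer, which will be of order $L$. Call a function $F$, which may depend on $N$ and $f$, {\bf regular} if
\[
|\partial^\alpha F|\le C_\alpha\ \text{ for all }\alpha,\qquad
|\partial^\alpha F|\le C(CN)^{|\alpha|}\ \text{ for }|\alpha|\le N,
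\]
with uniform constants. The next lemma is proved in Appendix~\ref{app:tools}.

\begin{lemma}\label{le:reg}
(a) Uniformly analytic functions are regular, and there are regular cutoff functions and partitions of unity. Regularity is preserved by products and by precomposition with uniformly analytic maps.

(b) For $D\ge1$, each smooth $F$ on $\CP^4$ has an approximation $\Pi_DF$ by a polynomial of degree at most $D$ in $X$, with
\[
\|F-\Pi_DF\|_{C^2}\le CD^{-3}\|F\|_{C^{30}}
\]
for an absolute constant $C$. If $F$ is regular, then also $\|F-\Pi_DF\|_{C^2}\le Ce^{-N}$ for $D\ge CN$.
\end{lemma}

Let $\chi$ be a regular cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\tau$ be small and $j_0$ large. For $j\ge j_0$, we smooth the potential at scale $2^{-j}$ near each node by setting
\[
K_j=K+\chi(2^j|w|)\Big(\ell+(|w|^2+\tau4^{-j})^{2/3}-K\Big)\qquad\text{if }4^j|t|\le\tau,
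\]
and $K_j=K$ otherwise. Making this change at every node turns $\varphi$ into a function $\varphi_j$ on $M$. Once $j_0$ is chosen, we shrink the neighborhood of $f_0$ so that $4^{j_0}|t|\le\tau$ at all nodes.

Suppose $4^j|t|\le\tau$, and rescale by $w'=2^jw$ and $\kappa_j=2^{4j/3}(K-\ell)$. On $1\le|w'|\le2$, both $\kappa_j$ and $(|w'|^2+\tau)^{2/3}$ are as close as we like in $C^2$ to the strictly plurisubharmonic function $|w'|^{4/3}$, provided $\gamma$ and $\tau$ are small. Since $\|\chi\|_{C^2}$ is bounded independently of $N$, we can fix $\gamma$ and $\tau$ so that $\ddb K_j\asymp2^{2j/3}\FS$ on $|w'|\le2$. For large $j_0$ it follows that
\begin{equation}\label{eq:pos}
2\beta\,\FS\le\omega_j:=\FS+\ddb\varphi_j\le C\omega_f .
\end{equation}

Choose $J\ge j_0$, with $J\le\log_2(1/\sigma)+C$, large enough that $\omega_J=\omega_f$ wherever $\rho\ge\sigma$. We will approximate
\[
\varphi_J=\varphi_{j_0}+\sum_{j_0\le j<J}g_j,\qquad g_j=K_{j+1}-K_j .
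\]
From now on, sums over $j\ge j_0$ include a sum over the nodes, and $X_j$ is centered at the point $w=0$ of the node in question. If $f_0$ is smooth, these sums are empty and $\varphi_j=\varphi$.

\begin{lemma}\label{le:piece}
On $M$ we have $g_j=2^{-4j/3}F_j(X_j)$, where $F_j$ is regular on $\CP^4$ with constants independent of $j$ and $j_0$.
\end{lemma}

\begin{proof}
We may assume $4^j|t|\le\tau$, since otherwise $g_j=0$. If also $4^{j+1}|t|\le\tau$, then
\[
2^{4j/3}g_j=\big(\chi(|w'|)-\chi(2|w'|)\big)\kappa_j+\chi(2|w'|)(|w'|^2+\tau/4)^{2/3}-\chi(|w'|)(|w'|^2+\tau)^{2/3}.
\]
If not, then $2^{4j/3}g_j=\chi(|w'|)(\kappa_j-(|w'|^2+\tau)^{2/3})$, and $|w'|^2>\tau/4$ on $M$. In either case $\kappa_j$ enters only on a region $c\le|w'|\le2$.

This region is covered by a bounded number of balls of fixed radius, in each of which the rescaled quadric is a holomorphic graph. There $\kappa_j$ solves a uniformly elliptic Monge-Amp\`ere equation with uniformly analytic right hand side. It is bounded in $C^3$ by Proposition~\ref{pr:geom}, so it is uniformly analytic by (A1). Extend it off each graph as a constant in the transverse direction, and glue with a regular partition of unity. The formulas above then define a regular function of $w'\in\IC^4$, supported in $|w'|\le2$. Finally, $w'$ and the affine coordinates of $X_j$ differ by a holomorphic change of variables with uniform bounds.
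\end{proof}

The function $\varphi_{j_0}$ is not small, so we treat it differently, using its positivity.

\begin{lemma}\label{le:base}
Given $j_0$ and $\gamma'>0$, there are an integer $n_0$ and a finite list of polynomials $p_0(X)$ of degree at most $2^{n_0}$, positive on $\CP^4$, with the following property. For each $f$ and $N$ there is a $p_0$ in the list such that
\[
g_0:=\varphi_{j_0}-(1-\beta)\,2^{-n_0}\log p_0
\]
has a regular extension $F_0$ from $M$ to $\CP^4$, and also an extension $F_0'$ with $\|F_0'\|_{C^{30}}\le\gamma'$.
\end{lemma}

\begin{proof}
As in the previous proof, $\varphi_{j_0}$ has a regular extension $v$, now with constants depending on $j_0$. We take $v$ to be given by the explicit formula for $K_{j_0}$ on the balls $|w|\le2^{-j_0-1}$. By \eqref{eq:pos}, the form $\FS+\ddb v/(1-\beta)$ is at least $\beta\FS$ on $TM$. On these balls the same holds in all directions.

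We now apply the usual gluing argument for extending a K\"ahler potential. Let $s=|f|^2/|Z|^{10}$. At points of $M$ the form $\ddb s$ is nonnegative, and outside the balls it is uniformly positive in the normal direction. Hence for a large constant $A$, the function $v_1=v/(1-\beta)+As$ satisfies $\FS+\ddb v_1\ge c\,\FS$ in all directions along $M$. By the uniform $C^3$ bound, this persists on a set $\{s\le s_0\}$ with $s_0$ uniform.

The function $v_2=\frac16\log s+A'$ satisfies $\FS+\ddb v_2=\FS/6$ off $M$. Choose $A'$ so that $v_2>v_1+1$ where $s_0/2\le s\le s_0$. Let $\tilde v$ be a regularized maximum of $v_1$ and $v_2$ on $\{s\le s_0\}$, and let it be $v_2$ elsewhere. Then $\tilde v$ is a K\"ahler potential on $\CP^4$, it equals $v_1$ on a uniform neighborhood of $M$, and it is uniformly bounded in $C^{31}$.

The set of all these $\tilde v$ is therefore covered by finitely many $C^{30}$ balls of radius $\gamma'/2$ with centers in the set. Each center is a smooth K\"ahler potential, and so is the $C^\infty$ limit of functions $q^{-1}\log p_q(X)$ with $p_q>0$ of degree $q$ \citep{Tian,Zel}. Taking $q=2^{n_0}$ large gives the list. Set $F_0=v-(1-\beta)2^{-n_0}\log p_0$ and $F_0'=(1-\beta)(\tilde v-2^{-n_0}\log p_0)$.
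\end{proof}

\subsection{Construction details}

Let $S=2^I\ge N$, with $S\le CN$, be large enough for the last estimate of Lemma~\ref{le:reg}(b) to hold with $D=S$ for $F_0$ and all the $F_j$. For $0\le i\le I$ and $D=2^i$, define
\[
G_{0,i}=\begin{cases}\Pi_DF_0'&i<I,\\ \Pi_DF_0&i=I,\end{cases}
\qquad\quad
G_{j,i}=2^{-4j/3}(1-r)^{64D}\,(\Pi_DF_j)(X_j)\quad(j_0\le j<J),
\]
with $r$ as in Lemma~\ref{le:zoom}. To compute $G_{j,i}$ on $M$, apply Lemma~\ref{le:eval} to $\Pi_DF_j$ and the quintic $A_jM$, homogenize, and feed in the output of Lemma~\ref{le:zoom}. For $j=0$ only Lemma~\ref{le:eval} is needed. Thus the increments
\[
h_{j,i}=G_{j,i}-G_{j,i-1},\qquad G_{j,-1}=0,
\]
are available on $M$ at depth $n_{j,i}=j+2i+7$.

We have $|(1-r)^{64D}-1|\le CDe^{-D}$. Comparing each $G_{j,i}$ with $g_j$ by Lemma~\ref{le:reg}(b), we find that on $M$
\begin{equation}\label{eq:incr}
|h_{0,i}|\le C\gamma'8^{-i},\qquad |h_{j,i}|\le C2^{-4j/3}8^{-i}\quad(j\ge j_0),
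\end{equation}
with $C$ independent of $j_0$ and $\gamma'$. For $h_{0,I}$ we have taken $N$ large enough that the error $Ce^{-N}$ in $G_{0,I}$ is at most $\gamma'8^{-I}$. The chain rule gives the following crude bounds on $\CP^4$, where $g_j$ is extended using $F_j$:
\begin{equation}\label{eq:crude}
\|h_{j,i}\|_{C^2}\le2^{C(J+I)},\qquad\|g_j-G_{j,I}\|_{C^2}\le2^{C(J+I)}e^{-N}.
\end{equation}

We now give each increment a fraction $2^{-b_{j,i}}$ of the degree, where
\[
b_{0,i}=i+\log_2(4/\beta),\qquad b_{j,i}=i+\lceil2\log_2j\rceil .
\]
By \eqref{eq:incr}, the quantity $2^{n_{j,i}+b_{j,i}}|h_{j,i}|$ is at most $C\gamma'/\beta$ for $j=0$, and at most $Cj^22^{-j/3}$ otherwise. We can therefore fix first $j_0$ large and then $\gamma'$ small, so that
\begin{equation}\label{eq:budget}
\sum_{j,i}2^{-b_{j,i}}\le\beta,\qquad 2^{n_{j,i}+b_{j,i}}|h_{j,i}|\le\tfrac1{10}\ \text{ on }M .
\end{equation}
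Put $m_{j,i}=n_{j,i}+b_{j,i}+I$, and let $d$ be the largest of the $m_{j,i}$ and $n_0+\log_2(1/\beta)$. With $E(y)=\sum_{l\le S}y^l/l!$, our network computes on $M$ the product
\begin{equation}\label{eq:prod}
p=p_0^{(1-\beta)2^{d-n_0}}\ \prod_{j,i}E\big(2^{m_{j,i}}h_{j,i}\big)^{2^{d-m_{j,i}}}.
\end{equation}

\paragraph{Depth.}
The polynomial $E$ takes $I$ layers of width $O(S)$. After $d-m_{j,i}$ further squarings, the $(j,i)$ factor is available at depth $d-b_{j,i}$. The polynomial $p_0$ takes $n_0$ layers of bounded width. Since $1-\beta=\frac12+\frac14+\dots+\beta$, its power in \eqref{eq:prod} splits into factors available at depths $d-1,\dots,d-\log_2(1/\beta)$. By \eqref{eq:budget} and \eqref{eq:kraft}, $p$ is available at depth $d$, and
\begin{equation}\label{eq:depth}
d\le J+4I+2\log_2J+C .
\end{equation}

\paragraph{Width.}
For fixed $i$ and a fixed node, the subnetworks from Lemma~\ref{le:eval} with different $j$ begin at different layers. In any one layer they therefore use at most $C8^i$ units altogether. Summing over $i$ gives $CS^3$. All remaining operations use $O(S)$ units per layer for each of the $O(JI)$ increments. The width is thus at most $C(S^3+SJI)$.

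\paragraph{Error.}
For complex $|y|\le S/8$,
\[
|e^{-y}E(y)-1|\le e^{2|y|}\frac{|y|^{S+1}}{(S+1)!}\le2^{-S}.
\]
By Cauchy's estimates, for real $|y|\le S/10$ we have $E(y)>0$, and $\log E(y)-y$ and its first two derivatives are at most $C2^{-S}$. By \eqref{eq:budget}, every argument of $E$ in \eqref{eq:prod} lies in this range on $M$. Hence $p>0$ on $M$.

If $E$ were the exponential function, then $2^{-d}\log p$ would be exactly
\[
(1-\beta)2^{-n_0}\log p_0+\sum_jG_{j,I}=\varphi_J+\sum_j(G_{j,I}-g_j).
\]
Using \eqref{eq:net}, \eqref{eq:crude} and the chain rule, we conclude that on $M$
\begin{equation}\label{eq:err}
|\omega_P-\omega_J|_{\FS}\le2^{C(J+I)-N}.
\end{equation}

\section{Results}

We can now state the main result.

\begin{theorem}\label{th:upper}
Let $\CK$ be a compact set of quintics with at most nodes. There is a constant $C$ such that for every smooth $f\in\CK$ and all $\epsilon,\sigma\in(0,1/2]$, with $L=\log_2(1/\epsilon\sigma)$, there is a bihomogeneous network of
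\[
\text{depth}\le\log_2(1/\sigma)+6\log_2L+C\qquad\text{and}\qquad\text{width}\le CL^3,
\]
and hence with at most $CL^7$ weights, whose output $P$ is positive on $M$ and satisfies
\[
C^{-1}\FS\le\omega_P\le C\omega_f\ \text{ on }M,\qquad
(1-\epsilon)\,\omega_f\le\omega_P\le(1+\epsilon)\,\omega_f\ \text{ where }\rho\ge\sigma .
\]
In particular $\mathrm{MAX}\le5\epsilon$ if $\sigma\le\delta$. For every $\delta$, both $\mathrm{MAPE}$ and $\mathrm{MSE}$ are at most $C(\epsilon+\sigma^4)$.
\end{theorem}

\begin{proof}
In \S\ref{s:con} we have $J\le L+C$ and $I\le\log_2N+C$. Take $N=\lceil C'L\rceil$ with $C'$ large. Then the right hand side of \eqref{eq:err} is at most $2\beta\epsilon$, so \eqref{eq:pos} gives $(1-\epsilon)\omega_J\le\omega_P\le(1+\epsilon)\omega_J$. This implies both inequalities. The depth bound is \eqref{eq:depth}, and the width is at most $C(S^3+SJI)\le C''L^3$. Finally, $|\eta-1|\le5\epsilon$ where $\rho\ge\sigma$. On the remaining set $\eta$ is bounded, and by \eqref{eq:vol} its volume is at most $C\sigma^4$.
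\end{proof}

\subsection{Lower bounds}

The next result says that a polynomial of degree $k$ cannot resolve a node below a definite length $R$, however it is parameterized.

\begin{theorem}\label{th:lower}
Let $f\in\CK$ be smooth. Let $P$ have degree $k$, with $P>0$ and $\omega_P>0$ on $M$. Assume that
\[
\text{(a)}\ \ \omega_P\le\Lambda\omega_f\qquad\text{or}\qquad\text{(b)}\ \ \mathrm{MAX}\le\Lambda k^{-4/3}.
\]
Put $R=k^{-3/4}$ if $h\ge0$, and $R=k^{-1}$ otherwise. Then $\eta\le C\rho^2/R^2$ on $M$, where $C$ depends only on $\CK$ and $\Lambda$.
\end{theorem}

\begin{proof}
Replacing $P$ by a fixed power, we may assume that $R$ is small. Either hypothesis bounds $\eta$, so we need only consider a point $x\in V_t$ near a node with $|x|\le R$. By \eqref{eq:vol}, it suffices to show that $\omega_P\le CR^{-2/3}\FS$ at $x$.

\emph{Step 1: bounding the potential.}
Write $\omega_P=\omega_f+\ddb\psi$ with $\psi$ of mean zero, and scale $P$ so that its local potential $k^{-1}\log(P/|Z^0|^{2k})$ is $K_P=K+\psi$. The metrics $\omega_f$ are Ricci flat, with fixed volume and, by \eqref{eq:vol}, bounded diameter. Their Sobolev and Poincar\'e constants are therefore uniform \citep{Cro}. In case (a), $\Delta_{\omega_f}\psi$ is bounded, and Moser iteration gives $|\psi|\le C$. In case (b), the integration by parts in Yau's $C^0$ estimate gives
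\[
\int\big|\nabla|\psi|^{q/2}\big|^2\le Cq\,\mathrm{MAX}\int|\psi|^{q-1}\qquad(q\ge2).
\]
Moser iteration applied to $\psi/\mathrm{MAX}$ then gives $|\psi|\le C\,\mathrm{MAX}\le CR^{4/3}$.

\emph{Step 2: restricting to a line.}
The line through $x$ with direction $v$ lies in $V_t$ if $x\cdot v=v\cdot v=0$. The form $v\cdot v$ has rank at least two on the tangent space $x\cdot v=0$, so such $v$ span this space. The zero set of a nonzero quadratic form varies continuously with the form. By compactness in $x/|x|$, we can choose three such unit vectors which are uniformly independent. As $\omega_P>0$, it is enough to bound it on each of them.

Parameterize one of these lines as $x_0+\zeta v$, where $x_0$ is its closest point to the origin. Then $|\zeta|\le|w|\le|\zeta|+R$, and $x$ corresponds to some $\zeta_x$ with $|\zeta_x|\le R$. We claim that on a disc of fixed radius there is a uniformly bounded holomorphic function $H$ with
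\begin{equation}\label{eq:disc}
|K_P-2\Re H|\le C(|\zeta|+R)^{4/3}.
\end{equation}
In case (b), take $2\Re H=\ell$ and use Step 1 and Proposition~\ref{pr:geom}. In case (a), we have $0\le\Delta K_P\le C|\zeta|^{-2/3}$ on the disc. The function
\[
\frac1{2\pi}\int_{\rm disc}\big(\log|1-\zeta/y|+\Re(\zeta/y)\big)\,\Delta K_P(y)\,d^2y
\]
has the same Laplacian as $K_P$. Rescaling $y$ by $\zeta$ shows that it is $O(|\zeta|^{4/3})$, because the resulting majorant is integrable on $\IC$. Its difference from $K_P$ is a bounded harmonic function, which we write as $2\Re H$ on a smaller disc.

Let $Z(\zeta)$ be the point on the line, normalized by $Z^0=1$. Regarding $Z$ and $\bar Z$ as independent arguments of $P$, define the holomorphic function
\[
\Phi(\zeta,\xi)=P\big(Z(\zeta),\overline{Z(\bar\xi)}\big)\exp\big(-kH(\zeta)-k\overline{H(\bar\xi)}\big).
\]
Then $\Phi(\zeta,\bar\zeta)=\exp k(K_P-2\Re H)$. Since $kR^{4/3}\le1$, this is bounded above and below for $|\zeta|\le2R$. At $(\zeta_x,\bar\zeta_x)$ we have
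\[
k\,\partial_\zeta\partial_{\bar\zeta}K_P=\frac{\Phi_{\zeta\xi}}{\Phi}-\frac{|\Phi_\zeta|^2}{\Phi^2}\le C|\Phi_{\zeta\xi}| .
\]
It remains to prove $|\Phi_{\zeta\xi}|\le CkR^{-2/3}$ at this point.

\emph{Step 3: the case $h\ge0$.}
The Cauchy-Schwarz inequality gives $|\Phi(\zeta,\xi)|^2\le\Phi(\zeta,\bar\zeta)\Phi(\bar\xi,\xi)\le C$ for $|\zeta|,|\xi|\le2R$. Cauchy's estimate then gives $|\Phi_{\zeta\xi}|\le CR^{-2}=CkR^{-2/3}$.

\emph{Step 4: general $h$.}
Now $R=1/k$. Since $\varphi+\psi$ is bounded, Lemma~\ref{le:cpt}(b) in Appendix~\ref{app:node} gives $|\Phi|\le e^{Ck}$ on a fixed bidisc. For $a\in\{1,\sqrt{-1}\}$, put
\[
G(s)=\Phi(\zeta_x+as,\ \bar\zeta_x+\bar as)-1 .
\]
This is holomorphic on a fixed disc $|s|\le r_2$. For real $s$, \eqref{eq:disc} and $|e^y-1|\le|y|e^{|y|}$ give
\[
|G(s)|\le Ck^{-1/3}(1+k|s|)^2\exp(Ck|s|^{4/3}).
\]
Thus the subharmonic function $\log|k^{1/3}G(s)/(i+ks)^2|$ is at most $C+Ck|s|^{4/3}$ on the whole boundary of the upper half disc. On the arc we have used $|\Phi|\le e^{Ck}$.

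The harmonic function $C'\Im s-2\Re\big((-is)^{4/3}\big)$ equals $|s|^{4/3}$ on the real axis. For large $C'$ it is at least $|s|^{4/3}/2$ on the arc, and it is $O(|s|)$. The maximum principle therefore bounds our subharmonic function by $C+Ck|s|$. Treating the lower half disc in the same way, we get $|G(s)|\le Ck^{-1/3}$ for all complex $|s|\le1/k$. Hence $|G''(0)|\le Ck^{5/3}$. The sum of $G''(0)$ over the two values of $a$ is $4\Phi_{\zeta\xi}$, and $k^{5/3}=kR^{-2/3}$.
\end{proof}

\subsection{Consequences for depth, width and sampling}\label{ss:cons}

We first justify the table in the introduction.

\begin{corollary}
Let $f\in\CK$ be smooth with $\delta$ small. Suppose we require a K\"ahler metric $\omega_P$ with $\frac12\omega_f\le\omega_P\le2\omega_f$, or alternatively one with $\mathrm{MAX}\le\delta^2$. A network of depth $\log_2(1/\delta)+O(\log\log(1/\delta))$ with $O(\log^7(1/\delta))$ weights meets both requirements. Any $P$ which meets either of them has $k\ge c/\delta$, and has $k\ge c\,\delta^{-4/3}$ if $h\ge0$.
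\end{corollary}

\begin{proof}
For the upper bound take $\sigma=\delta$ and $\epsilon=\delta^2/5$ in Theorem~\ref{th:upper}. For the lower bound we may assume $k\le\delta^{-4/3}$, and then $\delta^2\le k^{-4/3}$. So one of the hypotheses of Theorem~\ref{th:lower} holds. At a point where $\rho=\delta$ we get $1/8\le\eta\le C\delta^2/R^2$.
\end{proof}

The bound for $h\ge0$ also covers positive factorizations of $h$. For example, at fixed base degree, the tensor networks of \citet{Wang} need at least $c\,\delta^{-4/3}$ sites to meet either requirement.

Next we consider degrees which are too low to resolve the vanishing cycle. Within the class $\omega_P\le\Lambda\omega_f$, we can identify the exponent of convergence.

\begin{corollary}
Fix a sufficiently large $\Lambda$. Let $f\in\CK$ be smooth, and let $k=2^d$ with $C\le k\le c/\delta$. Among K\"ahler metrics $\omega_P\le\Lambda\omega_f$ of degree $k$, the infimum of the MSE lies between $ck^{-4}$ and $Ck^{-4}\log^{24}k$. The upper bound is achieved by a network of width $O(d^3)$. If $h\ge0$, the MSE is at least $ck^{-3}$. The same statements hold for the MAPE.
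\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:upper} with $\sigma=C'k^{-1}\log^6k$ and $\epsilon=\sigma^4$. For large $C'$ the depth is at most $d$, and we increase it to $d$ by squaring. Conversely, Theorem~\ref{th:lower} gives $\eta\le1/2$ on a set $\{\rho\le c'R\}$. By \eqref{eq:vol} its volume is at least $cR^4$.
\end{proof}

Now fix a smooth quintic, and take $\sigma=\min(\delta,1/2)$ and $\epsilon=2^{-d^2}$. Theorem~\ref{th:upper} needs only depth $O(\log d)$, which we may increase to $d$. We get networks of width $O(d^6)$ whose error is $o(k^{-\nu})$ for every $\nu$. Thus \emph{the Ricci flat metric on every smooth quintic has polynomial complexity} in the sense of \citet{Dou}.

Finally, \citet{DLQ} observed overfitting in their wider networks. For the architecture above, polylogarithmically many sample points rule this out in the following sense.

\begin{corollary}
Take the architecture of Theorem~\ref{th:upper} with $\sigma=\min(\delta,1/2)$, and let $0<\alpha\le1/2$. Sample at least $CL^8\alpha^{-1}\log(1/\alpha)$ independent points from the measure $\omega_f^3$. There are weights for which $P>0$ and $|\eta-1|\le5\epsilon$ at all of these points. With probability at least $1-\alpha$, every such choice of weights has the same two properties outside a set of volume at most $\alpha$.
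\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{th:upper}. At a given point, $P$ and $P^6\eta$ are polynomials of degree $O(2^d)$ in the $N_w$ weights. A family of sets defined by a bounded number of such polynomial inequalities has VC dimension $O(N_wd)$ \citep{GJ}, which here is $O(L^8)$. For a family of VC dimension $V\ge1$, a sample of size $CV\alpha^{-1}\log(1/\alpha)$ meets every member of measure greater than $\alpha$, with probability at least $1-\alpha$ \citep{BEHW}. Apply this to the sets on which one of the two properties fails.
\end{proof}

\section{Conclusions and further directions}

We showed that bihomogeneous networks of polylogarithmic size represent the Ricci flat metric on a quintic to any accuracy, uniformly near nodal quintics. To leading order, the depth required is the number of factors of two between the largest and smallest length scales. The gain over the Fubini-Study ansatz has two sources. Indefinite coefficient matrices improve the resolution from $k^{-3/4}$ to nearly $k^{-1}$, and depth reaches this resolution without paying for all $k^6$ coefficients.

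Several questions remain. Our constants come from compactness arguments and are not explicit, and we have not bounded the numerical precision which the weights require. We do not know whether the exponent $7$ is optimal. It would also be interesting to treat worse singularities and the large complex structure limit, where Proposition~\ref{pr:geom} would have to be replaced. On the practical side, Lemma~\ref{le:zoom} and Eq.~\eqref{eq:prod} suggest a way to initialize a deep network one scale at a time.

\appendix
\section{Review of the analytic tools}\label{app:tools}

\subsection{Quoted results}

\paragraph{(A1) Analyticity \citep{Fri}.}
A $C^3$ solution of an analytic second order elliptic equation on a ball satisfies $|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|!$ on a smaller ball. The constant depends only on the balls, the $C^3$ norm, the ellipticity and the analytic bounds on the equation.

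\paragraph{(A2) Small perturbations \citep{Sav}.}
Let $U$ be smooth and strictly plurisubharmonic (psh) on a ball. Let $u$ be smooth and psh, with $(\ddb u)^3=e^g(\ddb U)^3$ and $g$ pluriharmonic. If $a=\sup|u-U|+\sup|g|$ is small enough, then $\|u-U\|_{C^m}\le C_ma$ on a smaller ball. The constants depend only on the balls, a lower bound for $\ddb U$ and bounds on the derivatives of $U$. This form follows from Savin's theorem and Schauder estimates, as in \citet{CS}.

\paragraph{(A3) The uniform estimate \citep{Kol,DGG}.}
Let $(M,\omega)$ be a compact K\"ahler threefold with normalized volume form $dV$. Suppose $\int e^{-a\psi}dV\le A$ for all $\omega$-psh $\psi$ with $\max\psi=0$, where $a>0$. If $\varphi$ is $\omega$-psh and $(\omega+\ddb\varphi)^3=F\omega^3$, then the oscillation of $\varphi$ is bounded in terms of $a$, $A$ and $\|F\|_{L^2(dV)}$ alone.

\paragraph{(A4) The nodal metric.}
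A nodal quintic has a unique bounded $\FS$-psh solution of \eqref{eq:MA} \citep{EGZ}. By \citet[Corollary 1.5]{HS}, a neighborhood of each node can be identified biholomorphically with a neighborhood of $0\in V_0$, so that the metric is $\ddb U_0+O(r^a)$ with all derivatives in the scale invariant sense. Here $r=|w|^{2/3}$ and $0<a<1$. By their Proposition 2.9, a bounded function on the cone whose Laplacian is $O(r^a)$ in this sense is a sum of homogeneous harmonic functions of degree at most two in $r$, plus a remainder which is $O(r^{2+a})$ with derivatives.

\paragraph{(A5) Harmonic functions on the cone \citep{Gub}.}
The Laplacian on the link $T^{1,1}$ of $V_0$ has eigenvalues $6[j_1(j_1+1)+j_2(j_2+1)-n^2/8]$, with multiplicity $(2j_1+1)(2j_2+1)$. Here $n\in\mathbb Z$, and $j_1-|n|/2$ and $j_2-|n|/2$ are nonnegative integers. The lowest values are $0$, $33/4$, $12$ and $21$, giving harmonic functions of degrees $0$, $3/2$, $2$ and $3$ in $r$. The first three have multiplicities $1$, $8$ and $6$. They are therefore spanned by the real affine functions of $w$ and the functions
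\[
Y_B=\frac{d}{ds}\Big|_{s=0}U_0(e^{sB}w)=\frac43\,|w|^{-2/3}\,w^\dagger Bw,\qquad B\in i\,\mathfrak{so}(4).
\]
By separation of variables, a harmonic function $v$ with $|v|\le1$ on $V_0\cap\{0<|w|<1\}$ satisfies
\begin{equation}\label{eq:harm}
|v-\ell_v-Y_B|\le C|w|^2\qquad\text{for }|w|\le1/2 .
\end{equation}
Here $C$ is an absolute constant, which also bounds $B$ and the affine function $\ell_v$.

\subsection{Proof of Lemma \ref{le:reg}}

(a) Uniformly analytic functions are regular because $|\alpha|!\le N^{|\alpha|}$ for $|\alpha|\le N$. For cutoffs we use the standard construction \citep[\S1.4]{Hor}. Convolve the indicator function of a ball with one fixed bump function, and with $N$ further bumps of radius $c/N$. Putting all derivatives on the fixed bump gives the first bound, and putting each on a different small bump gives the second. Products are regular by the Leibniz rule. So cutoffs $\chi_a$ give a regular partition of unity $\chi_a\prod_{b<a}(1-\chi_b)$.

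Let $F$ be regular and let $G$ be uniformly analytic. The Taylor polynomial $T$ of order $N$ of $F$ at $G(x)$ satisfies $|T(G(x+y))|\le Ce^{CN|y|}$ for complex $|y|\le c$. The functions $F\circ G$ and $T\circ G$ have the same derivatives at $x$ up to order $N$. Cauchy's estimate on a polydisc of radius $c'|\alpha|/N$ bounds these by $C(CN)^{|\alpha|}$.

(b) Extend $F$ to $\IR^{25}$ using the analytic nearest point projection onto $\CP^4$ and a regular cutoff. Define
\[
\Pi_DF(X)=\frac1{(2\pi)^{25}}\int_{|\xi|\le D/10}\hat F(\xi)\sum_{l\le D}\frac{(i\xi\cdot X)^l}{l!}\,d\xi .
\]
Since $|X|=1$, truncating the exponential series costs at most $CD^2(e/10)^D\|\hat F\|_{L^1}\le C'e^{-D}\|F\|_{C^{30}}$ in $C^2$. Truncating the integral costs at most $C\int_{|\xi|>D/10}(1+|\xi|)^2|\hat F|$. The bound $|\hat F|\le C\|F\|_{C^{30}}(1+|\xi|)^{-30}$ gives the first claim. If $F$ is regular, then also $|\hat F|\le C(CN/|\xi|)^N$, which gives the second. \qed

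\section{Nearly singular quintics}\label{app:node}

Here we prove Proposition~\ref{pr:geom}. Near a smooth point of $M_{f_0}$, the nearby hypersurfaces are graphs over a fixed ball, and we compare functions on them using these charts. The smooth part of $M_{f_0}$ is connected, since a hypersurface in $\CP^4$ with isolated singularities is irreducible.

\subsection{Global estimates}

We begin with uniform versions of two standard facts of pluripotential theory. The second is a Bernstein-Walsh inequality.

\begin{lemma}\label{le:cpt}
Let $f$ be smooth and near $f_0$.

(a) The $\FS$-psh functions on $M$ with maximum zero are uniformly bounded in $L^1$ on any given compact subset of such a chart. The same holds on $M\times\overline M$ with the product form.

(b) For $P$ of degree $k$ and unit vectors $Z,Z'$ over $M$, we have $|P(Z,\bar Z')|\le C^k\max_M|P|$, where the maximum is over unit vectors.
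\end{lemma}

\begin{proof}
(a) Otherwise there are $f_\nu\to f_0$ and functions $\psi_\nu$ whose $L^1$ norms tend to infinity. On a connected chart, a sequence of psh functions which is bounded above either has a subsequence converging in $L^1_{loc}$, or tends to $-\infty$ locally uniformly \citep[Theorem 4.1.9]{Hor}. So $\psi_\nu\to-\infty$ in our chart. Passing through overlapping charts, the same holds on every compact subset of the smooth part. The maximum principle, applied to $\psi_\nu$ plus a local potential of $\FS$, extends this to small balls around the nodes. This contradicts $\max\psi_\nu=0$. On the product we apply the maximum principle in each variable in turn.

(b) Subtract from $k^{-1}\log|P(Z,\bar Z')|^2$ its maximum on $M\times\overline M$. This gives a function as in (a). If the claim fails, a sequence of these functions tends to $-\infty$ uniformly on the diagonal. In suitable charts the diagonal is $\IR^6\subset\IC^6$. The two constants theorem, applied in one variable at a time, shows that the sequence tends to $-\infty$ uniformly on an open set. This contradicts (a).
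\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:geom}(i)]
We check the hypothesis of (A3) using finite projections, in the spirit of \citet{DGG}. Let $\pi:M\to\CP^3$ be projection from a point not on $M_{f_0}$, and let $\omega'$ be the Fubini-Study form on $\CP^3$. Then $\FS=\pi^*\omega'+\ddb b$ with $-C\le b\le0$. Let $\psi$ be $\FS$-psh with maximum zero. The sum $\psi'$ of $\psi+b$ over the fibers of $\pi$ is $5\omega'$-psh, and $\psi\ge\pi^*\psi'$. Lemma~\ref{le:cpt}(a), applied above a small ball over which $\pi$ is unramified, gives $\max\psi'\ge-C$. Skoda's uniform integrability theorem on $\CP^3$ now gives $\int_Me^{-a\psi}\pi^*\omega'^3\le C$ for a fixed $a>0$.

Take five such projections with linearly independent centers. No tangent hyperplane contains all five centers, so by compactness $\FS^3\le C\sum\pi^*\omega'^3$ on $M$. Hence $\int e^{-a\psi}\FS^3\le C$.

The Euclidean volume of $V_t\cap\{|w|\le r\}$ is at most $Cr^6$, and $\rho\asymp|w|$. So $\rho^{-2}$ is uniformly bounded in $L^2(\FS^3)$, and $c_f\to c_{f_0}$ as $f\to f_0$. Thus (A3) gives $|\varphi|\le C$.

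Put $T=\tr_{\omega_f}\FS$. Since $\omega_f$ is Ricci flat, the Chern-Lu inequality for $M\to\CP^4$ gives $\Delta\log T\ge-CT$. As $\Delta\varphi=3-T$, we get
\[
\Delta\big(\log T-(C+1)\varphi\big)\ge T-3(C+1).
\]
The maximum principle bounds $T$, so $\omega_f\ge2\beta\,\FS$. Away from the nodes, \eqref{eq:MA} then bounds $\omega_f$ from above, and the Evans-Krylov and Schauder estimates bound all derivatives of $\varphi$.
\end{proof}

Any subsequential limit of $\varphi$ as $f\to f_0$ is a bounded solution of \eqref{eq:MA} on $M_{f_0}$. By the uniqueness in (A4), $\varphi$ converges to the nodal potential, smoothly away from the nodes.

\subsection{Estimates near a node}

The next lemma improves the distance to the model in passing from one scale to the next. Combining Savin's theorem with the maximum principle in this way follows \citet{CS}. Let $B_1$ be the closed unit ball in $\IC^4$. Suppose $u$ is smooth and psh, and $(\ddb u)^3=e^g\mu_t$ on $V_t\cap B_1$, with $0<|t|\le1/2$ and $|g|\le a\le1$. The comparison principle, applied to $u$ and $e^{\pm a/3}U_t$, gives
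\begin{equation}\label{eq:comp}
\sup_{V_t\cap B_1}|u-U_t|\le\sup_{V_t\cap\partial B_1}|u-U_t|+Ca .
\end{equation}

\begin{lemma}\label{le:decay}
There are positive constants $\lambda\le1/10$, $c_0\le\lambda^2/100$ and $C_0$ with the following property. Let $0<|t|\le c_0$ and $0<a\le c_0$. Let $u$ be a smooth psh solution of $(\ddb u)^3=e^g\mu_t$ on $V_t\cap B_1$, where $g$ is pluriharmonic on $B_1$. Suppose that $|u-U_t|\le a$ and $|g|\le c_0a$. Then there are $A\in SO(4,\IC)$ and a real affine function $\ell$, with $\|A-1\|+\|\ell\|\le C_0a$, such that
\[
u'(w)=\lambda^{-4/3}(u-\ell)(\lambda Aw)
\]
satisfies $|u'-U_{t/\lambda^2}|\le a/2$ on $V_{t/\lambda^2}\cap B_1$.
\end{lemma}

\begin{proof}
Choose $\lambda$ so that $C\lambda^2\le\lambda^{4/3}/8$, with $C$ as in \eqref{eq:harm}, and take $C_0$ to be a large multiple of $C$. If no $c_0$ works, there is a sequence of counterexamples along which $t$, $a$ and $\sup|g|/a$ tend to zero. By (A2), a subsequence of $(u-U_t)/a$ converges smoothly on compact subsets of $V_0\cap\{0<|w|<1\}$ to a function $v$ with $|v|\le1$. Linearizing the equation shows that $v$ is harmonic.

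Take $\ell_v$ and $B$ from \eqref{eq:harm}, and put $\ell=a\ell_v$ and $A=e^{-aB}$. On the sphere $|w|=\lambda$,
\[
(u-\ell)(Aw)-U_t(w)=a\big(v-\ell_v-Y_B+o(1)\big).
\]
Hence, far along the sequence, $|u'-U_{t/\lambda^2}|\le a/4$ on the unit sphere. By scaling and $SO(4,\IC)$ invariance, $u'$ solves the same type of equation, with $g$ replaced by $g(\lambda Aw)$. So \eqref{eq:comp} gives $|u'-U_{t/\lambda^2}|\le a/4+o(a)$ on the ball, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:geom}(ii)]
We first choose the coordinates. Extend the biholomorphism in (A4) to ambient coordinates $w$, in which $f_0$ is a unit times $w\cdot w$. Divide $f$ by this unit and apply the holomorphic Morse lemma with parameters. This deforms $w$ to coordinates in which $M_f=V_t$. The holomorphic volume form is the residue form of $V_t$ times a holomorphic unit. Hence $\omega_f^3=e^g\mu_t$, where $g$ is pluriharmonic on a fixed ambient ball and depends continuously on $f$. By (A4), $g(0)=0$ when $f=f_0$. Rescaling $w$ by a factor close to one makes $g(0)=0$ for all $f$.

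For $f=f_0$, (A4) and (A5) give $K-U_0=\ell_0+Y_B+o(|w|^{4/3})$ with derivatives, where $\ell_0$ is affine. The form $\ddb(K-U_0)$ tends to zero relative to the cone metric, while the norm of $\ddb Y_B$ is scale invariant. So $Y_B$ is pluriharmonic. On each line through the vertex it is a multiple of $|\zeta|^{4/3}$, and therefore $Y_B=0$.

Fix a small $a>0$. For $r_0$ small enough, the function $u_0(w)=r_0^{-4/3}(K-\ell_0)(r_0w)$ is then within $a/8$ of $U_0$ on the unit sphere when $f=f_0$. For smooth $f$ near $f_0$, convergence of the potentials puts $u_0$ within $a/4$ of $U_{t/r_0^2}$ there. Also $g(r_0w)=O(r_0)$ on $B_1$. By \eqref{eq:comp}, $u_0$ satisfies the hypotheses of Lemma~\ref{le:decay} if $r_0$ is small and $f$ is then close enough to $f_0$.

Since $g$ is pluriharmonic and $g(0)=0$, each application of the lemma at least halves $\sup|g|$. We can therefore iterate. With $s_m=r_0\lambda^m$ and $t_m=t/s_m^2$, we obtain
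\[
u_m(w)=s_m^{-4/3}(K-\ell_m)(s_mA^{(m)}w),\qquad|u_m-U_{t_m}|\le2^{-m}a\ \text{ on }V_{t_m}\cap B_1,
\]
where $\|A^{(m)}-1\|\le Ca$ and
\begin{equation}\label{eq:aff}
|\ell_{m+1}-\ell_m|\le C2^{-m}a\,\big(s_m^{4/3}+s_m^{1/3}|w|\big).
\end{equation}
We stop at the first index $m_*$ with $|t_{m_*}|>c_0$. Note that $|t_{m_*}|\le1/100$.

For small $a$, (A2) gives $\|u_m-U_{t_m}\|_{C^3}\le Ca$ on $\lambda/4\le|w|\le1/2$, for every $m\le m_*$. For $m=m_*$ it gives this on all of $|w|\le1/2$, because $V_{t_{m_*}}$ is uniformly smooth and $|w|^2>c_0$ on it. In the original coordinates these regions cover $V_t\cap\{|w|\le r_0/4\}$, and $|w|\asymp s_m$ on the $m$'th region.

Set $\ell=\ell_{m_*}$. On the $m$'th region, replacing $\ell_m$ by $\ell$ changes $u_m$ by at most $Ca$ in $C^3$, by \eqref{eq:aff}. Composing $U_{t_m}$ with $A^{(m)}$ also changes it by at most $Ca$. Scaling back gives the required estimate with $r_1=r_0/4$ and $\gamma=Ca$, where $C$ does not depend on $a$.
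\end{proof}

\end{document}
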